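\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\title[Northcott numbers for arbitrary weights]
{Northcott numbers for arbitrary weights and for the Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted Weil height, Northcott number, Mahler measure, Lehmer conjecture}
\subjclass[2020]{Primary 11G50, Secondary 11R06}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QB}{\overline{\mathbb{Q}}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cN}{\mathcal{N}}
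\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Let $w$ be any positive function with $\liminf w(d)/d=0$.
We show that every non-negative real number is the Northcott number of a field for the height $w(\deg(a))h(a)$.
This improves theorems of Okazaki and Sano, and the necessity of our condition is equivalent to the Lehmer conjecture.
For the critical weight $w(d)=d$, we determine the set of Northcott numbers up to closure.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $\N$ be the set of positive integers, $\mu$ the group of roots of unity in $\QB\subset\mathbb{C}$, and $h$ the absolute logarithmic Weil height.
By a \textit{weight} we mean an arbitrary function $w:\N\rightarrow\R_{>0}$.
Given $a\in\QB$ and $A\subset\QB$, we write $\deg(a):=[\Q(a):\Q]$ and
\begin{align*}
h^w(a)&:=w(\deg(a))h(a),\\
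\Nor^w(A)&:=\inf\{C>0\mid h^w(a)<C\text{ for infinitely many }a\in A\},
\end{align*}
with $\inf\emptyset=\infty$.
The latter is the \textit{Northcott number} of $A$ for $h^w$ (see \cite{VV}, \cite{PTW}, and \cite{OS2}).
For the weight $w(d)=d^\g$ we use the symbols $h_\g$ and $\Nor_\g$.
In particular, $m:=h_1$ is the logarithmic Mahler measure.

The case $w=1$ of the following question is due to Vidaux and Videla \cite[Question 6]{VV}.

\begin{ques}\label{Q}
What is the set
\[
\cN(w):=\{\Nor^w(L)\mid L\subset\QB\text{ is a field}\}\subset[0,\infty]\,?
\]
\end{ques}

The fields $\QB$ and $\Q$ always give the values $0$ and $\infty$.
Building on the work of Pazuki, Technau, and Widmer \cite{PTW}, Okazaki and Sano proved that $\cN(w)=[0,\infty]$ for $w(d)=d^\g$ with $\g<1$ \cite[Theorem 1.4]{OS1}.
In \cite[Theorem 1.4]{OS2} and the remarks after it, they extended this to eventually monotone weights with
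\[
\lim_{d\to\infty}\frac{w(d)\log(d)}{d}=0.
\]
When moreover $w(d)/d$ is eventually non-increasing, they also prescribed the Northcott number of
\[
L^{(N)}:=\{a\in\QB\mid[L(a):L]\leq N\}.
\]
Our first theorem removes the logarithm and all the regularity assumptions.

\begin{thm}\label{main}
Let $w$ be a weight such that
\begin{equation}\label{sub}
\liminf_{d\to\infty}\frac{w(d)}{d}=0.
\end{equation}
For every $c\in[0,\infty]$ and $N\in\N$, there is a field $L\subset\QB$ with $\Nor^w(L^{(N)})=c$.
In particular, $\cN(w)=[0,\infty]$.
\end{thm}

We put $\lambda:=\inf m(\QB^\times\setminus\mu)$, and by the \textit{Lehmer conjecture} we mean the assertion $\lambda>0$.
It is exactly the statement that Theorem \ref{main} is optimal.

\begin{thm}\label{optimal}
The Lehmer conjecture holds if and only if every weight $w$ with $\cN(w)=[0,\infty]$ satisfies \eqref{sub}.
\end{thm}

For $\g>1$, Dobrowolski's bound \cite{Do} leaves only the Northcott numbers $0$ and $\infty$ (see \cite[Remark 2.6]{OS1}).
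Hence the one remaining power weight is $w(d)=d$, for which we write $\cN_1:=\cN(w)$.
The proof of \cite[Proposition 5.3]{OS1} shows that $\log(b)\in\cN_1$ for primes $b\equiv2\pmod 9$.
We describe $\cN_1$ by means of the following notions.

\begin{defn}
Let $\alpha\in\QB^\times\setminus\mu$ and let $\ell$ be a prime number.
\begin{enumerate}
\item We call $\alpha$ \textit{indivisible} if it is not of the form $\zeta\beta^k$ with $\zeta\in\mu$, $\beta\in\Q(\alpha)$, and $k\geq2$.
\item We call $\alpha$ \textit{stable} (resp. \textit{$\ell$-stable}) if $\Q(\alpha^k)=\Q(\alpha)$ for all $k\in\N$ (resp. for all $k\in\N$ prime to $\ell$).
\end{enumerate}
Let $\cR$ be the set of indivisible numbers that are $\ell$-stable for some $\ell$, and $\cR_0\subset\cR$ the set of indivisible stable numbers.
\end{defn}

For instance, $b/(b-1)\in\cR_0$ for every integer $b\geq2$, while $-1+\sqrt{-3}\in\cR\setminus\cR_0$.

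\begin{thm}\label{critical}
\
\begin{enumerate}
\item Let $\alpha$ be indivisible and $\ell$-stable.
Choose $\alpha_0=\alpha,\alpha_1,\alpha_2,\ldots$ with $\alpha_{k+1}^\ell=\alpha_k$.
Then the field $L:=\Q(\alpha_k\mid k\in\N)$ satisfies $\Nor_1(L)=m(\alpha)$.
\item Let $L\subset\QB$ be any field such that $c:=\Nor_1(L)$ is positive and finite.
Then $c\in m(\cR)$, or $c=\lim m(\alpha_j)$ for a sequence of distinct $\alpha_j\in\cR_0$.
\item Let $\alpha_j\in\cR_0$ be distinct numbers with $m(\alpha_j)\to c\in(0,\infty)$.
Assume that there are $g,\eta>0$ such that, for every $j$, the field $\Q(\alpha_j)$ has no subfield $E$ with $g<[E:\Q]<\deg(\alpha_j)^\eta$.
Then $c\in\cN_1$.
\end{enumerate}
\end{thm}

Parts (1) and (2) give the following unconditional description.

\begin{cor}\label{closure}
We have
\[
m(\cR)\ \subset\ \cN_1\setminus\{0,\infty\}\ \subset\ m(\cR)\cup\overline{m(\cR_0)}.
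\]
Thus $\cN_1\setminus\{0,\infty\}$ and $m(\cR)$ have the same closure in $\R$.
\end{cor}

\begin{rem}
We do not know whether the assumption on subfields in Theorem \ref{critical} (3) can be dropped.
This is the only point at which we fall short of determining $\cN_1$ itself.
The assumption holds when the degrees are prime.
We will deduce that $\cN_1$ contains many Mahler measures in several variables, such as $7\zeta(3)/(2\pi^2)$.
\end{rem}

\subsection*{Outline of this paper}
Section \ref{Pre} treats towers of sets and division groups of rank one.
Section \ref{Lower} contains the height estimates.
We prove Theorem \ref{main} in Section \ref{Below} and Theorem \ref{critical} in Section \ref{At}, which ends with a comparison with earlier work and some open problems.
In Section \ref{Supp}, we prove Theorem \ref{optimal} and realize Mahler measures in several variables.

\section{Towers and division groups}\label{Pre}

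By Northcott's theorem, for any weight $w$ there are only finitely many $a\in\QB$ with $\deg(a)$ and $h^w(a)$ both bounded.
We use this freely.
For a non-empty set $B\subset\QB$, let $\delta^w(B):=\inf h^w(B)$.
The next lemma is a form of \cite[Lemma 6]{PTW}.

\begin{lem}\label{tower}
Let $A_0\subsetneq A_1\subsetneq\cdots$ be subsets of $\QB$, on each of which the degree is bounded, and let $A$ be their union.
Then
\[
\Nor^w(A)=\liminf_{i\to\infty}\delta^w(A_i\setminus A_{i-1}).
\]
\end{lem}

\begin{proof}
If $C$ exceeds the right-hand side, infinitely many of the disjoint sets $A_i\setminus A_{i-1}$ contain an element with $h^w<C$.
If $C$ is less than the right-hand side, all elements of $A$ with $h^w<C$ lie in a single $A_i$, so they are finite in number.
\end{proof}

For $\alpha\in\QB^\times\setminus\mu$, we set
\[
\Gamma(\alpha):=\{a\in\QB^\times\mid a^k=\alpha^j\text{ for some }k\in\N,\ j\in\Z\},\qquad
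\Gamma^*(\alpha):=\Gamma(\alpha)\setminus\mu.
\]
Any $\beta\in\Gamma^*(\alpha)$ has $\Gamma(\beta)=\Gamma(\alpha)$.
The rule $\nu_\alpha(a):=j/k$ defines a homomorphism $\Gamma(\alpha)\to\Q$ with kernel $\mu$, and $h(a)=|\nu_\alpha(a)|h(\alpha)$.
For a number field $E$, the group $\nu_\alpha(\Gamma(\alpha)\cap E)$ is discrete by Northcott's theorem, hence cyclic.
The number $\alpha$ is indivisible precisely when this group is $\Z$ for $E=\Q(\alpha)$.

Let $M/E$ be an extension of number fields such that $E$ meets $\Gamma^*(\alpha)$, and let $a\in M\cap\Gamma(\alpha)$.
A power of $a$ lies in $E$, so the conjugates of $a$ over $E$ differ from $a$ by roots of unity.
Therefore
\begin{equation}\label{norm}
\nu_\alpha(N_{M/E}(a))=[M:E]\,\nu_\alpha(a).
\end{equation}

\begin{lem}\label{multiple}
Let $\alpha$ be indivisible and $a\in\Gamma^*(\alpha)$.
If $\alpha\in\Q(a)$, then $m(a)$ is a positive integer multiple of $m(\alpha)$.
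The condition $\alpha\in\Q(a)$ always holds when $\alpha\in\cR_0$.
\end{lem}

\begin{proof}
We have $m(a)/m(\alpha)=[\Q(a):\Q(\alpha)]\,|\nu_\alpha(a)|$, which is an integer by \eqref{norm}.
For the last assertion, note that $\Q(a)$ contains $\alpha^j$ for some $j\in\N$.
\end{proof}

\begin{lem}\label{reduction}
Let $\alpha\in\QB^\times\setminus\mu$ and $a\in\Gamma^*(\alpha)$.
Let $Q$ be either $1$ or a prime power dividing the denominator of $\nu_\alpha(a)$.
Then there is $\beta\in\cR\cap\Gamma^*(\alpha)\cap\Q(a)$ such that $m(\beta)\leq m(a)$ and $Q$ divides the denominator of $\nu_\alpha(\beta)$.
If $Q=1$, we can take $\beta\in\cR_0$.
\end{lem}

\begin{proof}
Let $S$ be the set of $b\in\Gamma^*(\alpha)\cap\Q(a)$ such that $Q$ divides the denominator of $\nu_\alpha(b)$.
Take $b\in S$ of least degree and put $E:=\Q(b)$.
Choose $\beta\in\Gamma(\alpha)\cap E$ such that $\nu_\alpha(\beta)$ generates $\nu_\alpha(\Gamma(\alpha)\cap E)$.
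As $\nu_\alpha(b)$ is an integer multiple of $\nu_\alpha(\beta)$, we have $\beta\in S$.
Hence $\beta^k\in S\cap E$ for all $k\in\N$ prime to $Q$, and the minimality of $\deg(b)$ gives $\Q(\beta^k)=E$ for these $k$.
In particular $\Q(\beta)=E$, so $\beta$ is indivisible.
Finally, $m(\beta)\leq m(a)$ by Lemma \ref{multiple}.
\end{proof}

Taking $\alpha=a$ and $Q=1$, we see that
\begin{equation}\label{lambda}
\lambda=\inf m(\cR_0).
\end{equation}

\section{Lower bounds for heights}\label{Lower}

We quote three known bounds.
Below, $D_{M/E}$ denotes the relative discriminant.

\begin{thm}[Silverman {\cite[Theorem 2]{Si}}]\label{Sil}
Let $E$ be a number field and $M=E(a)$, with $e:=[M:E]\geq2$.
Then
\[
h(a)\geq\frac{1}{2(e-1)}\left(\frac{\log(N_{E/\Q}(D_{M/E}))}{e[E:\Q]}-\log(e)\right).
\]
\end{thm}

\begin{thm}\label{ADZ}
There are absolute constants $C_0,\kappa>0$ with the following properties.
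\begin{enumerate}
\item {\rm(Amoroso--David \cite[Th\'eor\`eme 1.6]{AD})}
If $a,\alpha$ are multiplicatively independent elements of a number field of degree $D$, then
\[
h(a)h(\alpha)\geq(C_0D(\log(3D))^\kappa)^{-1}.
\]
\item {\rm(Amoroso--Zannier \cite[Theorem 1.1]{AZ})}
If $E/\Q$ is abelian, $\alpha\in\QB^\times\setminus\mu$, and $D=[E(\alpha):E]$, then
\[
h(\alpha)\geq(C_0D(\log(3D))^\kappa)^{-1}.
\]
\end{enumerate}
\end{thm}

We use Theorem \ref{ADZ} in the following way: one very small element of a number field prevents unrelated elements from being small.

\begin{lem}\label{repel}
Let $M$ be a number field of degree $D$, and let $\alpha\in M^\times\setminus\mu$.
Put $\Lambda:=C_0Dh(\alpha)(\log(3D))^\kappa$.
For $a\in M^\times$, the following hold.
\begin{enumerate}
\item If $a\notin\Gamma(\alpha)$, then $h(a)\geq1/\Lambda$.
\item If $a\in\mu$, then $\deg(a)\leq\Lambda$.
\item If $a\notin\Gamma^*(\alpha)$, then $\deg(a)\leq\Lambda\max\{1,m(a)\}$.
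\end{enumerate}
\end{lem}

\begin{proof}
In (1), the numbers $a$ and $\alpha$ are multiplicatively independent, and Theorem \ref{ADZ} (1) applies.
For (2), apply Theorem \ref{ADZ} (2) to $E=\Q(a)$, for which $[E(\alpha):E]\leq D/\deg(a)$.
Part (3) follows from (1) and (2).
\end{proof}

In the rest of this section, we fix $N\in\N$ and a number field $K$ of degree $n$.
Let $d\in\N$ be arbitrary, and let $p<q<2p$ be odd primes unramified in $K$.
We set
\[
\tau:=(p/q)^{1/d}\in\R_{>0},\qquad K':=K(\tau).
\]
Let $U$ be the maximal algebraic extension of $\Q$ unramified at $p$ and $q$.
It contains $K$ and is Galois over $\Q$.
For $a\in\QB$ we therefore have
\begin{equation}\label{ea}
e(a):=[U(a):U]=[\Q(a):\Q(a)\cap U]=[K(a):K(a)\cap U].
\end{equation}
If $E\subset U$ is a number field, then $p/q$ has valuation $\pm1$ at each prime of $E$ above $pq$.
So, for every $k\in\N$, the extension $E((p/q)^{1/k})/E$ has degree $k$ and is totally ramified at these primes.

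\begin{prop}\label{radical}
Let $0<\e<1$.
There is a number $e_0$, depending only on $n$, $N$, and $\e$, such that the following hold for all $a\in (K')^{(N)}$, where $e:=e(a)$.
\begin{enumerate}
\item There are $u\in\QB$ and $s\in\N$ with
\[
s[K(u):K]\leq N,\qquad e\mid sd,\qquad \deg(a)=e\deg(u).
\]
\item If $a\in U$, then $a\in K^{(N)}$.
\item If $e\geq e_0$, then $h(a)\geq(1-\e)\log(p)/e$.
\end{enumerate}
\end{prop}

\begin{proof}
We put
\[
M:=K(a),\quad M':=M(\tau),\quad E:=M\cap U,\quad r:=[E:K],\quad s:=[M':E(\tau)].
\]
Since $[E(\tau):E]=[K':K]=d$, we have $[E(\tau):K']=r$.
Hence $rs=[M':K']\leq N$.
By \eqref{ea}, the number $e=[M:E]$ divides $[M':E]=sd$.
Now (1) holds for a generator $u$ of $\Q(a)\cap U\subset E$.
If $a\in U$, then $[M:K]=r\leq N$, which is (2).

We turn to (3), and may assume that $e\geq2N/\e$.
Let $\mathfrak p$ be a prime of $E$ above $pq$.
It is totally ramified in $E(\tau)$, so the residue degrees over $\mathfrak p$ of the primes of $M'$ above it have sum at most $s\leq N$.
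The same bound follows for the subfield $M$.
Write $e_{\mathfrak P}$ and $f_{\mathfrak P}$ for the ramification index and residue degree of a prime $\mathfrak P\mid\mathfrak p$ of $M$.
Dedekind's different theorem \cite[Chapter III, (2.6) and (2.9)]{Ne} gives
\[
\ord_{\mathfrak p}(D_{M/E})\geq\sum_{\mathfrak P\mid\mathfrak p}f_{\mathfrak P}(e_{\mathfrak P}-1)\geq e-N.
\]
As $p$ and $q$ are unramified in $E$, the ideal $D_{M/E}$ is divisible by $(pq)^{e-N}$.
Theorem \ref{Sil} yields
\[
e\,h(a)\geq\frac{e-N}{e-1}\log(p)-\log(e)\geq\left(1-\frac{\e}{2}\right)\log(p)-\log(e).
\]
This proves (3) when $\log(e)\leq(\e/2)\log(p)$.

Assume now that $\log(p)<(2/\e)\log(e)$, so that $\log(q)<(4/\e)\log(e)$.
Let $\alpha:=N_{M'/M}(\tau)$.
Since $[M':M]=sd/e$, formula \eqref{norm} shows that $\alpha\in\Gamma^*(p/q)$ and $h(\alpha)=s\log(q)/e$.
The degree of $M$ is $nre$.
Thus the quantity $\Lambda$ attached to $M$ and $\alpha$ in Lemma \ref{repel} satisfies
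\[
\Lambda\leq\Lambda\log(p)\leq8C_0nN\e^{-2}(\log(e))^2(\log(3nNe))^\kappa.
\]
We choose $e_0$ so that the right-hand side is less than $e$ for all $e\geq e_0$.
Then $\deg(a)\geq e>\Lambda$, so $a\notin\mu$ by Lemma \ref{repel} (2).
If $a\notin\Gamma(p/q)$, Lemma \ref{repel} (1) gives $h(a)\geq\log(p)/e$.

It remains to consider $a\in\Gamma^*(p/q)$.
For a prime $\mathfrak P$ of $M$ above $p$, the number $\ord_{\mathfrak P}(a)=\nu_{p/q}(a)\ord_{\mathfrak P}(p)$ is a non-zero integer, and $\ord_{\mathfrak P}(p)\leq[M:E]=e$.
Hence $h(a)=|\nu_{p/q}(a)|\log(q)\geq\log(p)/e$.
\end{proof}

\section{Controlling Northcott numbers below the critical weight}\label{Below}

Theorem \ref{main} is contained in the following more explicit statement.

\begin{thm}\label{main'}
Let $w$ satisfy \eqref{sub}, and let $c\in[0,\infty]$ and $N\in\N$.
For every number field $K_0$, there are primes $p_i,q_i$ and positive integers $d_i$ such that
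\[
L:=K_0((p_i/q_i)^{1/d_i}\mid i\in\N)
\]
has infinite degree and $\Nor^w(L^{(N)})=c$.
\end{thm}

We construct $L$ one radical at a time.
Fix $w$ and $N$ as in the theorem, a number field $K$ of degree $n$, and $0<\e<1$.
As $u$ runs over $K^{(N)}$, the pair $([K(u):K],\deg(u))$ takes finitely many values.
We fix a finite set $Y\subset K^{(N)}$, containing $0$, on which it takes all of them.
For $d\in\N$, we say that $(e,u)\in\N\times Y$ is \textit{$d$-admissible} if
\[
e\mid sd\quad\text{and}\quad s[K(u):K]\leq N\quad\text{for some }s\in\N.
\]
There are finitely many such pairs, and they satisfy $e\leq Nd$.
The next lemma selects the exponent $d$.
It replaces all monotonicity assumptions.

\begin{lem}\label{choice}
For every $\eta>0$, there are $d\in\N$ and a $d$-admissible pair $(e_1,u_1)$ such that $\rho:=w(e_1\deg(u_1))/e_1$ has the following properties.
\begin{enumerate}
\item $\rho\leq\eta$.
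\item $w(e\deg(u))/e\geq(1-\e)\rho$ for every $d$-admissible pair $(e,u)$.
\item $u_1=0$ or $e_1\rho\leq\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $\inf w=0$.
Take $d$ with $w(d)\leq\eta/N$, and let $(e_1,u_1)$ minimize $w(e\deg(u))/e$ among the $d$-admissible pairs.
Then (2) holds.
Since $(d,0)$ is $d$-admissible, we have $\rho\leq w(d)/d$.
Hence $\rho\leq e_1\rho\leq Nw(d)\leq\eta$.

Next suppose that $\inf w>0$.
We set
\[
v(k):=\min_{1\leq s\leq N}\frac{w(sk)}{s},\qquad S:=\{k\in\N\mid v(k)\leq\eta k\}.
\]
We have $\inf v>0$, and $S\neq\emptyset$ by \eqref{sub}.
Choose $k_0\in S$ with $(1-\e)v(k_0)\leq\inf v(S)$, and let $d$ minimize $v(k)/k$ over $1\leq k\leq k_0$.
Take $s_0\leq N$ with $v(d)=w(s_0d)/s_0$, and put $(e_1,u_1):=(s_0d,0)$.
Then $\rho=v(d)/d\leq v(k_0)/k_0\leq\eta$, and also $v(d)\leq v(k_0)$.
It remains to check (2).

If $k\in S$, then $v(k)\geq(1-\e)v(d)=(1-\e)\rho d$.
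If $k\notin S$, then $v(k)>\eta k\geq\rho k$.
Therefore
\[
v(k)\geq(1-\e)\rho\min\{k,d\}\qquad(k\in\N).
\]
Let $(e,u)$ be $d$-admissible and $d':=\gcd(e,d)$.
Then $e/d'$ is an integer not exceeding $N$, and so
\[
\frac{w(e\deg(u))}{e}\geq\frac{v(d'\deg(u))}{d'}\geq(1-\e)\rho.\qedhere
\]
\end{proof}

\begin{prop}\label{step}
For every real number $c>0$, there are primes $p,q$ and $d\in\N$ such that $K':=K((p/q)^{1/d})$ satisfies $(K')^{(N)}\neq K^{(N)}$ and
\[
(1-\e)^2c\leq\delta^w\bigl((K')^{(N)}\setminus K^{(N)}\bigr)\leq(1+\e)c.
\]
\end{prop}

\begin{proof}
With $e_0$ as in Proposition \ref{radical}, consider the finite set
\[
X:=\{a\in\QB\mid\deg(a)\leq nNe_0,\ h^w(a)<c\}.
\]
For a small $\eta>0$, take $d$, $(e_1,u_1)$, and $\rho$ from Lemma \ref{choice}.
Bertrand's postulate provides primes $p,q$ with
\begin{equation}\label{pq}
\exp(c/\rho)<p\leq2\exp(c/\rho),\qquad p<q<2p.
\end{equation}
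Note that $p>\exp(c/\eta)$, while $K$, $X$, and $Y$ do not depend on $\eta$.
Thus, if $\eta$ is small enough, $p$ is odd and $K\cup X\cup Y$ lies in the field $U$ of Section \ref{Lower}.
We may also assume that $e_1>N$, because the pairs with $e_1\leq N$ give only finitely many values of $\rho$.

We first prove the lower bound.
Let $a\in(K')^{(N)}\setminus K^{(N)}$ satisfy $h^w(a)<c$, and put $e:=e(a)$.
By Proposition \ref{radical} (1) and the choice of $Y$, we have $\deg(a)=e\deg(u)\leq nNe$ for a $d$-admissible pair $(e,u)$.
By Proposition \ref{radical} (2), we have $a\notin U$.
Hence $a\notin X$, which forces $e>e_0$.
Now Proposition \ref{radical} (3), Lemma \ref{choice} (2), and \eqref{pq} give
\[
h^w(a)\geq(1-\e)\frac{w(e\deg(u))}{e}\log(p)\geq(1-\e)^2\rho\log(p)\geq(1-\e)^2c.
\]

For the upper bound, we put $y:=(p/q)^{1/e_1}\in\R_{>0}$ and $a_1:=u_1+y$.
Take $s$ with $e_1\mid sd$ and $s[K(u_1):K]\leq N$.
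Then $y$ is a power of $(p/q)^{1/(sd)}$, so $[K'(y):K']\leq s$ and $a_1\in(K')^{(N)}$.
The minimal polynomial of $a_1$ over $U$ is $(x-u_1)^{e_1}-p/q$.
As $e_1>N$, this shows that $a_1\notin K^{(N)}$.
By \eqref{ea}, the coefficients of this polynomial lie in $\Q(a_1)$, and one of them is $-e_1u_1$.
Hence $\Q(a_1)=\Q(u_1,y)$ has degree $e_1\deg(u_1)$, and $h^w(a_1)=e_1\rho\,h(a_1)$.

We have $h(a_1)\leq\log(q)/e_1+h(u_1)+\log(2)$, and $h(a_1)=\log(q)/e_1$ if $u_1=0$.
In both cases of Lemma \ref{choice} (3), we obtain
\[
h^w(a_1)\leq\rho\log(q)+\eta(\max h(Y)+\log(2))\leq c+\eta(\max h(Y)+\log(8)).
\]
This is at most $(1+\e)c$ when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main'}]
Take positive real numbers $c_i\to c$.
Given $K_{i-1}$, let $K_i$ be the field provided by Proposition \ref{step} for $K_{i-1}$, $c_i$, and $\e=1/(i+1)$.
Then $\delta^w(K_i^{(N)}\setminus K_{i-1}^{(N)})\to c$.
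The field $L=\bigcup_iK_i$ satisfies $L^{(N)}=\bigcup_iK_i^{(N)}$, and Lemma \ref{tower} completes the proof.
\end{proof}

\section{Northcott numbers for the Mahler measure}\label{At}

\subsection{Proof of Theorem \ref{critical}}

\begin{proof}[Proof of Theorem \ref{critical} {\rm(1)}]
Put $F:=\Q(\alpha)$ and $F_k:=\Q(\alpha_k)$.
Since $\alpha$ is indivisible, \eqref{norm} shows that
\begin{equation}\label{integral}
[F_k:F]\,\nu_\alpha(a)\in\Z\qquad(a\in F_k\cap\Gamma(\alpha)).
\end{equation}
We have $[F_k:F]\leq\ell^k$, and the choice $a=\alpha_k$ shows that equality holds.
Hence $m(\alpha_k)=m(\alpha)$ for all $k$, and $\Nor_1(L)\leq m(\alpha)$.
We must show that only finitely many $a\in L^\times$ satisfy $m(a)<m(\alpha)$.

First let $a\notin\Gamma^*(\alpha)$ be such a number, say $a\in F_k$.
Put $M:=F(a)$ and $\beta:=N_{F_k/M}(\alpha_k)$.
By \eqref{norm} we have $\nu_\alpha(\beta)=1/[M:F]$, so that $[M:\Q]h(\beta)=m(\alpha)$.
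Lemma \ref{repel} (3), applied to $M$ and $\beta$, gives
\[
\deg(a)\leq C_0\,m(\alpha)\max\{1,m(\alpha)\}\bigl(\log(3\deg(\alpha)\deg(a))\bigr)^\kappa.
\]
This bounds $\deg(a)$, so there are finitely many such $a$.
In particular, the group $L\cap\mu$ is finite.
We write its order as $\ell^tW$ with $\ell\nmid W$.

Next let $a\in L\cap\Gamma^*(\alpha)$.
By \eqref{integral}, we can write $\nu_\alpha(a)=j/\ell^k$ in lowest terms.
If $k\leq t$, then $h(a)\geq h(\alpha)/\ell^t$, and the condition $m(a)<m(\alpha)$ again bounds $\deg(a)$.
If $k>t$, then $\ell\nmid j$ and $a=\zeta\alpha_k^j$ with $\zeta\in L\cap\mu$.
Hence
\[
a^{W\ell^k}=\alpha^{jW}.
\]
The right-hand side generates $F$ because $\alpha$ is $\ell$-stable.
Thus $\alpha\in\Q(a)$, and $m(a)\geq m(\alpha)$ by Lemma \ref{multiple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical} {\rm(2)}]
Along every sequence of distinct elements of $L$, the lower limit of $m$ is at least $c$.
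Moreover, there are distinct $a_j\in L^\times\setminus\mu$ with $m(a_j)\to c$.
Lemma \ref{reduction} gives $\alpha_j\in\cR_0\cap\Gamma^*(a_j)\cap L$ with $m(\alpha_j)\leq m(a_j)$.
If infinitely many of the $\alpha_j$ are distinct, their measures tend to $c$ along a subsequence of distinct terms, and we are done.

Otherwise we may assume that all $\alpha_j$ equal one number $\alpha$, so that $a_j\in\Gamma^*(\alpha)$.
Since $\deg(a_j)\to\infty$, we have $h(a_j)\to0$.
So the non-zero rational numbers $\nu_\alpha(a_j)$ tend to $0$.
Consequently the largest prime power $Q_j$ dividing the denominator of $\nu_\alpha(a_j)$ tends to infinity.
Lemma \ref{reduction} gives $\beta_j\in\cR\cap\Gamma^*(\alpha)\cap L$ such that $m(\beta_j)\leq m(a_j)$ and $Q_j$ divides the denominator of $\nu_\alpha(\beta_j)$.
After passing to a subsequence, the $\beta_j$ are distinct, whence $m(\beta_j)\to c$.
By Lemma \ref{multiple}, all $m(\beta_j)$ lie in the discrete set $\Z\,m(\alpha)$.
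Therefore $c=m(\beta_j)$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical} {\rm(3)}]
Put $D_j:=\deg(\alpha_j)$, so that $D_j\to\infty$.
We may assume that $m(\alpha_j)\leq c+1$ for all $j$.
Since $\QB$ is countable, we may also pass to a diagonal subsequence along which each algebraic number lies in $\Q(\alpha_j)$ either for all large $j$ or for only finitely many $j$.
The numbers of the first kind form a field $F$.
By assumption they all have degree at most $g$, so $F$ is a number field.

We claim that every number field $K\supset F$ satisfies
\begin{equation}\label{claim}
\alpha_j\notin K\quad\text{and}\quad\inf m(K(\alpha_j)\setminus K)=m(\alpha_j)\quad\text{for all large }j.
\end{equation}
Granting this, we set $K_0:=F$ and $K_i:=K_{i-1}(\alpha_{j_i})$, where $j_i$ increases sufficiently fast.
Then $\Nor_1(\bigcup_iK_i)=c$ by Lemma \ref{tower}.

The first part of \eqref{claim} is clear.
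For the second, let $n:=[K:\Q]$, and let $a\in K(\alpha_j)^\times$ satisfy $m(a)<m(\alpha_j)$.
We show that $a\in K$ once $j$ exceeds a bound independent of $a$.
By Lemma \ref{multiple}, we have $a\notin\Gamma^*(\alpha_j)$.
Thus Lemma \ref{repel} (3) gives
\begin{equation}\label{polylog}
\deg(a)\leq C_0n(c+1)^2(\log(3nD_j))^\kappa.
\end{equation}
The minimal polynomial of $a$ over $\Q(\alpha_j)$ has degree at most $n$.
Its coefficients generate a field $E\subset\Q(\alpha_j)$, which lies in a field generated by at most $n$ conjugates of $a$.
Hence
\[
\deg(a)/n\leq[E:\Q]\leq\deg(a)^n.
\]
For large $j$, the right-hand side is less than $D_j^\eta$ by \eqref{polylog}.
It follows that $[E:\Q]\leq g$ and $\deg(a)\leq ng$.
So $a$ belongs to a finite set independent of $j$.
Let $H$ be a Galois number field containing this set and $K$.

As $H$ has finitely many subfields, the definition of $F$ shows that $H\cap\Q(\alpha_j)=F$ for large $j$.
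Then $[H(\alpha_j):H]=[\Q(\alpha_j):F]$, so $\alpha_j$ has the same degree over all fields between $F$ and $H$.
This applies to $K$ and $K(a)$.
Since $K(a,\alpha_j)=K(\alpha_j)$, we conclude that $K(a)=K$.
\end{proof}

\subsection{Relation to earlier work and open problems}

The use of Silverman's inequality in towers goes back to Widmer \cite{Wi} and to \cite{PTW}.
Okazaki and Sano obtained exact Northcott numbers by adjoining the radicals $(p/q)^{1/d}$ with $d$ prime; see \cite[Section 4.2]{OS1} for the earlier history of these radicals.
The discriminant estimate in Proposition \ref{radical} adapts their argument.
That estimate gives nothing when $p\leq e$, which accounts for the logarithm in the hypothesis of \cite{OS2}.
Lemma \ref{repel} covers the missing range.

Theorem \ref{main} also recovers all three cases of \cite[Theorem 1.4]{OS1}.
For the cases (1), (2), and (3) there, take $N=1$, a finite $c>0$, and the weights $d^\g/\log(2d)$, $d^\g$, and $d^\g\log(2d)$, respectively.

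The examples for $\g=1$ in \cite{OS1} rest on Amoroso's theorem \cite{Amo} towards a conjecture of R\'emond on small points in radical extensions; see \cite{CDPT} for recent work on that conjecture.
For the Mahler measure a uniform height gap is more than one needs, and so Theorem \ref{ADZ} suffices for every $\alpha$.
Bounds of the two kinds in Theorem \ref{ADZ} were combined earlier by Amoroso and Masser \cite{AM} for generators of Galois extensions.
Stable numbers are also known as torsion-free numbers.
The cases of Lemmas \ref{multiple} and \ref{reduction} that concern $\cR_0$ are close to the study of minimal fields by Fili and Miner \cite{FM}.

We leave the following problems open.

\begin{ques}
\
\begin{enumerate}
\item Does the equality $\cN_1=\{0,\infty\}\cup m(\cR)\cup\overline{m(\cR_0)}$ hold?
\item Can one prove that $\cN_1\neq[0,\infty]$ without the Lehmer conjecture?
\end{enumerate}
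\end{ques}

Boyd conjectured in \cite{Bo} that the Mahler measures of integer polynomials in any number of variables form a closed set.
This would make $\cN_1$ countable.

\section{Remarks on the Lehmer conjecture and on limit points}\label{Supp}

Corollary \ref{closure} and \eqref{lambda} show that $\inf(\cN_1\setminus\{0\})=\lambda$.
Hence the Lehmer conjecture holds exactly when $0$ is an isolated point of $\cN_1$.
For Theorem \ref{optimal} we use a different weight.

\begin{prop}\label{oscillating}
There is a weight $w_0$ such that $w_0(d)\geq d$ for all $d$ and $(\lambda,\infty)\subset\cN(w_0)$.
\end{prop}

\begin{proof}
Choose a map $r$ from the set of primes to $\Q_{\geq1}$ that takes every value infinitely often.
Put $w_0(1):=1$, and $w_0(d):=r(\ell)d$ if $\ell$ is the largest prime factor of $d$.

Let $c>\lambda$.
By \eqref{lambda}, there is $\alpha\in\cR_0$ with $m(\alpha)<c$.
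Let $K\ni\alpha$ be a number field of degree $n$, let $\ell>n$ be prime, and let $\beta^\ell=\alpha$.
As in the proof of Theorem \ref{critical} (1), we have $\deg(\beta)=\ell\deg(\alpha)$ and $m(\beta)=m(\alpha)$.
Since $\ell\nmid n$, it follows that $[K(\beta):K]=\ell$.

Take $a\in K(\beta)\setminus K$.
Its degree divides $n\ell$ and is at least $\ell$.
So the largest prime factor of $\deg(a)$ is $\ell$, and $h^{w_0}(a)=r(\ell)m(a)$.
If $m(a)<m(\alpha)$, then Lemmas \ref{multiple} and \ref{repel} (3) give
\[
\ell\leq\deg(a)\leq C_0\,n\,h(\alpha)\max\{1,c\}(\log(3n\ell))^\kappa,
\]
which is false for large $\ell$.
Hence $\delta^{w_0}(K(\beta)\setminus K)=r(\ell)m(\alpha)$ for all large $\ell$.
Starting from $\Q(\alpha)$, we repeat this step with large primes $\ell_i$ such that $r(\ell_i)\to c/m(\alpha)$.
By Lemma \ref{tower}, the resulting field has Northcott number $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
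Assume that $\lambda>0$ and that $w$ violates \eqref{sub}.
Then $\sigma:=\inf_d w(d)/d$ is positive, and $h^w$ takes no value in $(0,\sigma\lambda)$.
Hence $\cN(w)$ does not meet this interval.
If $\lambda=0$, then $w_0$ violates \eqref{sub} although $\cN(w_0)=[0,\infty]$.
\end{proof}

Finally, we apply Theorem \ref{critical} (3).
For a non-zero polynomial $P$ in any number of variables, let $m(P)$ be the mean of $\log|P|$ over the unit torus.
If $P\in\Z[x]$ is irreducible with a root $\alpha$, then $m(P)=m(\alpha)$.
We recall three facts.
\begin{enumerate}
\item[(a)] (Smyth \cite{Sm1}) If $\beta\in\QB^\times$ is not conjugate to $1/\beta$, then $m(\beta)>\log(1.32)$.
This applies whenever $\deg(\beta)$ is odd and greater than $1$.
\item[(b)] (Boyd \cite{Bo}, Lawton \cite{La}) For non-zero $P\in\Z[x,y]$, we have $m(P(x,x^n))\to m(P)$ as $n\to\infty$.
\item[(c)] (Schinzel; Filaseta, Ford, and Konyagin \cite{FFK}) Let $f,g\in\Z[x]$ be coprime in $\Z[x]$ with $f(0)g(0)\neq0$.
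For all large $n$, the polynomial $x^nf(x)+g(x)$, with its irreducible reciprocal factors removed, is irreducible or $\pm1$, with two possible exceptions.
Either $-fg$ is a $p$-th power for a prime $p\mid n$, or $4\mid n$ and, up to a common sign, one of $f,g$ is a fourth power and the other is four times a fourth power.
\end{enumerate}

\begin{prop}\label{several}
Let $A,B\in\Z[x]$ be coprime in $\Z[x]$, with $A(0)B(0)\neq0$ and $|A(1)|\neq|B(1)|$.
Assume that $AB$ is non-constant and that the multiplicities of its complex roots have greatest common divisor $1$.
Then $m(A(x)y+B(x))\in\cN_1$.
Every limit of such numbers also lies in $\cN_1$.
\end{prop}

\begin{proof}
We find $\alpha_D\in\cR_0$ of degree $D$, for all large primes $D$, such that $m(\alpha_D)\to m(A(x)y+B(x))$.
Both assertions then follow from (a) and Theorem \ref{critical} (3) with $g=\eta=1$, the second by a diagonal choice.

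Put $R(x):=A(x)A(1/x)-B(x)B(1/x)$, so that $R(1)\neq0$.
Let $T\in\N$ be even and divisible by the order of each root of unity at which $R$ vanishes.
For a large prime $D$, we set
\[
n:=D-T\deg(A),\qquad f_D(x):=x^nA(x^T)+B(x^T).
\]
Then $\gcd(n,T)=1$, and $f_D$ is a primitive polynomial of degree $D$ with at least three terms.
By (b), we have $m(f_D)\to m(A(x^T)y+B(x^T))=m(A(x)y+B(x))$.

Suppose that $z$ and $1/z$ are both roots of $f_D$.
Then $A(z^T)\neq0$ by coprimality, and
\[
R(z^T)=0,\qquad z^n=-B(z^T)/A(z^T).
\]
The first equation leaves finitely many $z$.
Each of them outside $\mu$ satisfies the second for at most one $n$.
Hence $z\in\mu$ if $D$ is large.
In that case $z^T$ and $z^n$, and therefore $z$, lie in the $T$-th cyclotomic field.
As $T$ is even, we get $z^T=1$, contrary to $R(1)\neq0$.
So for large $D$ there is no such $z$, and no polynomial $f_D(\pm x^k)$ with $k\in\N$ has an irreducible reciprocal factor.
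The assumption on multiplicities excludes both exceptions in (c) for the pair $\pm A(x^{kT})$, $B(x^{kT})$.
Thus, for each fixed $k$, the polynomials $f_D(\pm x^k)$ are irreducible for all large $D$.

Let $\alpha_D$ be a real root of $f_D$.
If $\alpha_D^k\in\Q$ for some $k\in\N$, all conjugates of $\alpha_D$ have the same modulus.
Then $\alpha_D^D=\pm N_{\Q(\alpha_D)/\Q}(\alpha_D)\in\Q$ and $f_D$ is a binomial, which is false.
Since $D$ is prime, $\alpha_D$ is stable.
Finally, suppose that $\alpha_D=\zeta\beta^k$ with $\zeta\in\mu$, $\beta\in\Q(\alpha_D)$, and $k\in\N$.
Then $\zeta=\pm1$, $\deg(\beta)=D$, and $m(\beta)=m(f_D)/k$.
By (a), the exponent $k$ is bounded independently of $D$.
For large $D$, the number $\beta$ is then a root of an irreducible polynomial $f_D(\pm x^k)$ of degree $kD$.
Hence $k=1$, and $\alpha_D\in\cR_0$.
\end{proof}

\begin{rem}
Proposition \ref{several} applies to $A=1$ and $B=1+x$ or $B=1+x+x^k$ with $k\geq2$.
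Indeed, a monic integer polynomial whose coefficient of $x$ is $1$ is not a proper power.
By Jensen's formula and equidistribution, $m(1+x+x^k+y)\to m(1+x+y+z)$ as $k\to\infty$.
Smyth's evaluations (see \cite{Sm2} and \cite{Bo}) now show that
\[
m(1+x+y)=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})\quad\text{and}\quad m(1+x+y+z)=\frac{7\zeta(3)}{2\pi^2}
\]
are Northcott numbers of fields for $h_1$.
\end{rem}

\end{document}
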